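\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\0}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Se}{\mathcal{S}_e}
\newcommand{\SOe}{\mathcal{S}_{\0,e}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal special degenerations up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

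\begin{abstract}
Juteau, Levy and Sommers classified the Slodowy slices between adjacent special nilpotent orbits. Five surfaces in $E_8$ were determined only up to normalization, and their components were expected to be normal. We prove this, and do so without assuming that the orbits are special: in any simple Lie algebra, an irreducible component of a two-dimensional slice is a simple surface singularity or one of the two known non-normal surfaces $m$ and $\mu$. We also determine how the components are glued in the slices $3C_2$, $3C_3$, $3C_5$, $4G_2$, $5G_2$ and $10G_2$, none of which is the wedge of its components. The slice of every minimal special degeneration is thereby known up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal degenerations}
Let $G$ be a simple complex group of adjoint type with Lie algebra $\g$, and let $\0'<\0$ be nilpotent orbits. Choose an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with $e\in\0'$, spanning a subalgebra $\sg$. Put $\Se=e+\g^f$ and $\SOe=\Se\cap\overline{\0}$. The centralizer $C(\sg)$ of $\sg$ in $G$ acts on $\SOe$. We write $\cg$ for its Lie algebra and $A(e)$ for its component group. The pair $(\0,\0')$ is a \emph{minimal degeneration} if no orbit lies strictly between its members. It is a \emph{minimal special degeneration} if both orbits are special and no special orbit lies strictly between them.

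Kraft and Procesi \cite{KP81,KP82} described the slices of minimal degenerations in the classical types. Fu, Juteau, Levy and Sommers \cite{FJLS17,FJLS23} treated the exceptional types, where they found two non-normal irreducible surfaces,
\[
m=\operatorname{Spec}\C[u^2,uv,v^2,u^3,u^2v,uv^2,v^3],\qquad
\mu=\operatorname{Spec}\C[u^2v^2,u^3v^3,u^4,v^4,u^5v,uv^5].
\]
Their main theorem leaves ten surfaces in $E_8$ determined only up to normalization.

\subsection{Minimal special degenerations}
Juteau, Levy and Sommers \cite{JLS} classified the slices of minimal special degenerations and proved a duality theorem for them. In dimension two both results are stated for the normalization of a component, since five of the undetermined surfaces occur in their graph for $E_8$. They expected every component other than $\mu$ to be normal \cite[\S1.3]{JLS}. Our first result proves this and removes the normalization from \cite{FJLS17} as well.

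\begin{theorem}\label{thm:normal}
Let $\0'<\0$ be nilpotent orbits in a simple Lie algebra with $\dim\SOe=2$, and let $X$ be an irreducible component of $\SOe$. Then $X$ is isomorphic to $\C^2/\Gamma$ for a non-trivial finite subgroup $\Gamma\subset\SL_2(\C)$, except in the following known cases:
\begin{itemize}
\item the normalization of $X$ is smooth, and $X\simeq m$;
\item $(\0,\0')=(D_7(a_1),E_8(b_6))$ in $E_8$, and $X\simeq\mu$.
\end{itemize}
\end{theorem}

The proof reduces to the pairs in Table~\ref{tab:twelve}. We use the notation of \cite{FJLS17}. Thus $B_n$ and $C_n$ are the singularities $A_{2n-1}$ and $D_{n+1}$ with an outer involution, $G_2$ is $D_4$ with its outer action of $\SG_3$, and $A_{2n}^+$ is $A_{2n}$ with an outer symmetry. The symbol $kY$ means that there are $k$ components, each of type $Y$ for the action of its stabilizer.

\begin{table}[ht]
\caption{Twelve degenerations in $E_8$, with the types of their normalizations from \cite{FJLS17}. A dagger marks those left open in \cite{JLS}.}\label{tab:twelve}
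\begin{tabular}{|l|l||l|l|}
\hline
$(\0,\0')$ & Type & $(\0,\0')$ & Type\\ \hline
$(E_7(a_1),E_8(b_5))^\dagger$ & $3C_5$ & $(E_8(b_6),E_6(a_1){+}A_1)$ & $A_2^+$\\
$(E_8(b_5),E_8(a_6))^\dagger$ & $G_2$ & $(E_7(a_3),E_6(a_1){+}A_1)^\dagger$ & $A_4^+$\\
$(D_7,E_8(a_6))$ & $G_2$ & $(E_6(a_1){+}A_1,D_7(a_2))^\dagger$ & $A_2^+$\\
$(E_6{+}A_1,E_8(b_6))$ & $G_2$ & $(A_7,D_7(a_2))$ & $A_2^+$\\
$(E_8(a_6),D_7(a_1))$ & $C_2$ & $(D_7(a_2),D_5{+}A_2)^\dagger$ & $C_2$\\
$(E_7(a_2),D_7(a_1))$ & $B_3$ & $(D_6,D_5{+}A_2)$ & $C_2$\\ \hline
\end{tabular}
\end{table}

\subsection{Gluing of the components}
In \cite{FJLS17} the components of a reducible slice are described as meeting pairwise transversally. With three or more components, this does not determine the slice.

Let $X_1,\dots,X_k$ be the components of the slice of a minimal degeneration. Let $W\subset\prod_i\C[X_i]$ be the ring of tuples whose entries take a common value at $e$. We call $\operatorname{Spec}W$ the \emph{wedge} of the components. The ring $M=\C[\SOe]$ is a subring of $W$, graded for the usual contracting action (\S\ref{ss:poisson}). We index irreducible representations of $\SG_N$ by partitions, with $[N]$ trivial.

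\begin{theorem}\label{thm:glue}
For the six slices in Table~\ref{tab:glue}, the graded $A(e)$-module $W/M$ is the one shown there.
\end{theorem}

\begin{table}[ht]
\caption{Gluing of the components}\label{tab:glue}
\begin{tabular}{|c|c|l|c|l|}
\hline
Slice & $\g$ & $(\0,\0')$ & $A(e)$ & $W/M$\\ \hline
$3C_2$ & $E_6$ & $(A_4,D_4(a_1))$ & $\SG_3$ & $[1^3]$ in degree $2$\\
$3C_3$ & $E_7$ & $(D_6(a_1),E_7(a_5))$ & $\SG_3$ & $[1^3]$ in degree $4$\\
$3C_5$ & $E_8$ & $(E_7(a_1),E_8(b_5))$ & $\SG_3$ & $[1^3]$ in degree $8$\\
$4G_2$ & $F_4$ & $(C_3,F_4(a_3))$ & $\SG_4$ & $[2,1^2]$ in degree $4$\\
$5G_2$ & $E_8$ & $(A_6,E_8(a_7))$ & $\SG_5$ & $[2^2,1]$ in degree $4$, $[1^5]$ in degree $6$\\
$10G_2$ & $E_8$ & $(D_6(a_1),E_8(a_7))$ & $\SG_5$ & $[3,1^2]\oplus[2^2,1]$ in degree $4$\\ \hline
\end{tabular}
\end{table}

Each representation in the last column has multiplicity one in the corresponding graded piece of $W$. The table therefore determines $M$, and hence the slice. The two theorems give the following form of the classification in \cite{JLS}.

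\begin{corollary}\label{cor:main}
Let $(\0,\0')$ be a minimal special degeneration other than $(D_7(a_1),E_8(b_6))$.
\begin{enumerate}
\item The components of $\SOe$ are normal and pairwise isomorphic. Each is a simple surface singularity, the closure of a minimal special orbit, or one of $a_2/\SG_2$, $d_{n+1}/V_4$, $d_4/\SG_4$.
\item The slice is the wedge of its components, unless it is one of the six described by Theorem~\ref{thm:glue}.
\item The duality theorem of \cite[\S10]{JLS} holds with the component itself in place of its normalization.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:normal} also shows that $\overline\0$ is normal in codimension two exactly when all its two-dimensional slices are irreducible and different from $m$ and $\mu$. This can be read from the graphs in \cite{FJLS17}. We do not settle the normality of the orbit closures themselves in $E_7$ and $E_8$, which also depends on deeper orbits.

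\subsection{Method}
The ring $\C[X]$ is a Poisson subalgebra of finite codimension in its normalization. The Lie algebra $\g^e$ restricts both the degrees of its algebra generators and the degrees of its Poisson generators. We show that a proper subalgebra cannot meet these restrictions.

Controlling generators through $\g^e/[\g^e,\g^e]$ is the classical analogue of a technique that Premet and Topley use for finite $W$-algebras \cite{PT}. As they do, we take this quotient from de Graaf's computer-generated tables \cite{dG}, of which we need six rows. The idea of passing to a reductive subalgebra (\S\ref{ss:reduction}) is taken from \cite{FJLS17}. No new machine computation is used.

\section{Background material}

\subsection{The Poisson algebra of a slice}\label{ss:poisson}
Fix a nonzero invariant form $\kappa$ on $\g$, and let $\g^e(j)$ be the $j$-eigenspace of $\ad h$ on $\g^e$. We identify $a\in\g^e$ with the function $\kappa(a,\cdot)$ on $\Se$. Then $R=\C[\Se]$ equals $\Sym(\g^e)$, and the contracting $\C^*$-action places $\g^e(j)$ in \emph{degree} $j+2$. An element of a graded ring is \emph{decomposable} if it lies in the square of the ideal of positive-degree elements.

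The ring $R$ has a $C(\sg)$-invariant Poisson bracket of degree $-2$. Its symplectic leaves are the connected components of the intersections of $\Se$ with adjoint orbits. Bracketing with $R_2=\cg$ gives the infinitesimal action of $C(\sg)$, and
\begin{equation}\label{eq:linear}
\{a,b\}-[a,b]\ \text{ is decomposable for all } a,b\in\g^e.
\end{equation}
See \cite[\S3]{GG} and \cite[Theorem 4.6]{Pr}. The coordinate rings of $\SOe$ and of its components are graded Poisson quotients of $R$. If $\cg=0$, the function $e$ is a nonzero multiple of the restricted Killing quadratic form, so it vanishes on $\SOe$.

\begin{lemma}\label{lem:gen}
Let $P$ be a graded Poisson quotient of $R$.
\begin{enumerate}
\item If $d>0$ and $\g^e(d-2)=0$, then every element of $P_d$ is decomposable.
\item If $\cg=0$, then $P$ is generated as a Poisson algebra by the image of any graded complement to $[\g^e,\g^e]$ in $\g^e$.
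\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2) the Lie algebra $\g^e$ is nilpotent, so the complement generates it. By \eqref{eq:linear}, the Poisson subalgebra of $R$ generated by the complement contains $\g^e$ modulo decomposables. It is therefore all of $R$.
\end{proof}

By \cite[\S3]{dG}, such a complement has a basis in the following degrees. Exponents are multiplicities, and we have added $2$ to the $h$-weights listed there.
\begin{equation}\label{eq:dG}
\begin{array}{c|cccccc}
\0' & F_4(a_3)&E_7(a_5)\subset E_7&E_8(a_7)&E_8(b_6)&E_8(a_6)&E_8(b_5)\\ \hline
\text{degrees} & 4^6&4^6&4^{10}&4^4,\,6&4^3,\,8^3&4^4,\,8^2,\,12
\end{array}
\end{equation}

\subsection{Known results on surfaces}\label{ss:known}
Let $X$ be a component of a two-dimensional slice. Write $P=\C[X]$, and let $Q$ be its normalization. Since $X\setminus\{e\}$ is smooth, $Q/P$ is finite-dimensional. We quote the following from \cite{KP81,KP82} and \cite[Theorem 1.2, \S10 and the graphs]{FJLS17}.
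\begin{enumerate}
\item[(a)] $Q\simeq\C[u,v]^\Gamma$ for a finite subgroup $\Gamma\subset\SL_2(\C)$, and $X\simeq m$ if $\Gamma=1$. The group $C(\sg)$ is transitive on the components. The normalizations and their symmetries are as stated in Tables~\ref{tab:twelve} and~\ref{tab:glue}.
\item[(b)] If $\g$ is not of type $E_8$, then $X$ is normal or $X\simeq m$.
\item[(c)] In $E_8$, the surface $X$ is normal if $\0'=E_8(a_7)$, or if $\0$ is one of $E_8$, $E_8(a_1),\dots,E_8(a_5)$, $E_8(b_4)$, $E_7$.
\end{enumerate}
By \cite{FJLS23}, the slice of $(D_7(a_1),E_8(b_6))$ is $\mu$.

\subsection{Simple surface singularities}\label{ss:kleinian}
Let $C_X$ be the stabilizer of $X$ in $C(\sg)$. The action of the reductive group $C_X\times\C^*$ lifts, after a finite extension, to the universal cover $\C^2\setminus\{0\}$ of $X\setminus\{e\}$. Since $\C^*$ is contracting, we may choose $u,v$ so that the lift is linear. The symplectic form pulls back to a constant multiple of $du\wedge dv$. Hence $C_X$ acts through $N_{\SL_2}(\Gamma)/\Gamma$, and $\deg uv=2$. If $\Gamma$ is not cyclic, then $\deg u=\deg v=1$.

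In type $A_n$, the ring $Q$ is generated by $x=u^{n+1}$, $y=v^{n+1}$ and $z=uv$. An outer symmetry negates $z$ and exchanges $\C x$ with $\C y$. When there is one, $\deg x=\deg y=n+1$.

In type $D_{n+1}$, with $n\ge3$, we can write
\[
Q=\C[x,y,z]/(z^2-xy^2+x^n),\qquad \deg(x,y,z)=(4,\,2n-2,\,2n),\qquad \{x,y\}=z.
\]
The outer involution is $(x,y,z)\mapsto(x,-y,-z)$.

In type $D_4$ we also use an arbitrary basis $\xi,\eta$ of $Q_4$. With $\zeta=\{\xi,\eta\}$, we have
\begin{equation}\label{eq:D4}
Q=\C[\xi,\eta]\oplus\zeta\,\C[\xi,\eta],\qquad \zeta^2=\Phi(\xi,\eta),\qquad \{\xi,\zeta\}=\tfrac12\,\partial_\eta\Phi
\end{equation}
for a cubic form $\Phi$. Thus $Q_4$ generates $Q$ as a Poisson algebra, and $Q_8$ generates $Q_{\ge8}$ as a Poisson ideal. The group $N_{\SL_2}(\Gamma)/\Gamma=\SG_3$ acts on $Q_4$ by the reflection representation and on $Q_6$ by the sign.

\subsection{The orbits $E_7(a_5)$ and $E_8(b_5)$}\label{ss:Z3}
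Let $V(j)$ be the simple $\mathfrak{sl}_2$-module of highest weight $j$, with highest vector $v_j$. Let $u_2,u_0,u_{-2}$ be a weight basis of $V(2)$. We use the following consequence of the Clebsch--Gordan formula.
\begin{itemize}
\item[($*$)] For $j\ge2$, the highest vectors of $V(j)\otimes V(2)$ have weights $j-2$, $j$ and $j+2$. The first has a nonzero term $v_j\otimes u_{-2}$. Consequently, the raising operator of the second factor sends the first to a nonzero multiple of the second, and the second to a nonzero multiple of the third.
\end{itemize}

Let $e$ be of type $E_7(a_5)$ in $E_7$ or $E_8(b_5)$ in $E_8$, so that $C(\sg)=\SG_3$. By \cite{So}, $e$ is regular in the centralizer of an element $g\in C(\sg)$ of order three, and this centralizer has type $A_5+A_2$, resp.\ $E_6+A_2$. The eigenspaces of $g$ are
\begin{equation}\label{eq:Z3}
\g^0=\kg\oplus\mathfrak{sl}_3,\qquad \g^+=J\otimes\C^3,\qquad \g^-=(J\otimes\C^3)^*.
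\end{equation}
Here $\kg$ is $\mathfrak{sl}_6$, resp.\ $\mathfrak e_6$, and $J$ is the cubic Jordan algebra of dimension $15$, resp.\ $27$. Write $e=e_1+e_2$ with $e_1\in\kg$ and $e_2\in\mathfrak{sl}_3$. As $\sg$-modules, $\C^3=V(2)$ and
\[
J=V(0)\oplus V(r)\oplus V(2r),\qquad r=4,\ \text{resp. } r=8,
\]
where $V(0)$ is spanned by the identity $1\in J$. The bracket $\g^+\times\g^+\to\g^-$ is
\[
[j\otimes u,\,j'\otimes u']=(j\times j')\otimes(u\wedge u'),
\]
and $j\mapsto1\times j$ is an isomorphism $J\to J^*$.

For $E_8(b_5)$, the $h$-weights on $\g^e$ are $2,8,10,14,16,22$ from $\kg$, then $2,4$ from $\mathfrak{sl}_3$, and $2,6,8,10,14,16,18$ from each of $\g^\pm$. So in this case
\begin{equation}\label{eq:gaps}
R\text{ has no generator of degree }14\text{ or of degree greater than }24.
\end{equation}

\section{Normality of the components}

In this section we prove Theorem~\ref{thm:normal}. By \S\ref{ss:known}(b), we may assume that $\g$ is of type $E_8$.

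\subsection{Reduction to Table~\ref{tab:twelve}}\label{ss:reduction}
Suppose that a non-trivial torus of $C(\sg)$ acts trivially on $X$. Its centralizer is a proper Levi subalgebra $\lev\supset\sg$, and $X\subset e+\lev^f$. A dense subset of $X$ lies in a single nilpotent orbit $\0_\lev\subset\0$ of $\lev$. Then $X\subset\mathcal S_{\0_\lev,e}\subset\SOe$, so $X$ is a component of a two-dimensional slice in a simple factor of $\lev$. In this case \S\ref{ss:known}(b) applies.

Otherwise a maximal torus $T$ of $C(\sg)$ acts on $X$ with finite kernel. So does $T\times\C^*$, since $T$ preserves the symplectic form and $\C^*$ rescales it. Hence $\dim T\le1$, and there are three possibilities.

If $\cg=\mathfrak{sl}_2$, then $\Gamma\subset\{\pm1\}$. Either $\Gamma=1$ and $X\simeq m$, or $\cg$ maps onto $Q_2$, which generates $Q$.

If $\cg=\C$, then $\0'$ is one of $D_7(a_1)$, $D_7(a_2)$, $E_6(a_1){+}A_1$, $D_5{+}A_2$ \cite[\S13.1]{Ca}. This gives the eight pairs in Table~\ref{tab:twelve} with these smaller orbits.

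If $\cg=0$, then $\0'$ is distinguished. By the Hasse diagram, the pairs not covered by \S\ref{ss:known}(c) are the pair giving $\mu$ and the other four pairs in Table~\ref{tab:twelve}.

\subsection{The case of a one-dimensional torus}
Here $T$ is the connected center of a maximal Levi subgroup in whose Lie algebra $\lev$ the element $e$ is distinguished. Let $\g_k$ be the weight spaces of $T\simeq\C^*$. The largest weight $c$ is the coefficient of the omitted simple root in the highest root. It equals $2$, $3$, $4$ for $\lev$ of type $D_7$, $E_6+A_1$, $D_5+A_2$, respectively.

\begin{lemma}\label{lem:cyclic}
For $\0'=D_5{+}A_2$, the $\lev^e$-module $\g_1^e$ is generated by its part of $h$-weight $2$. The same holds for $\g_{-1}^e$.
\end{lemma}

\begin{proof}
Write $e=e_1+e_2\in\mathfrak{so}_{10}\oplus\mathfrak{sl}_3$. The space $\g_{\pm1}$ is $S\otimes V(2)$, where $S$ is a half-spin module. The principal $\mathfrak{sl}_2$ through $e_1$ lies in $\mathfrak{so}_9$, which acts irreducibly on $S$, and under this $\mathfrak{sl}_2$ we have $S=V(4)\oplus V(10)$. So $\g^e_{\pm1}$ has a basis of $h$-weights $2,4,6,8,10,12$. By ($*$), the element $e_2$ carries weight $2$ to $4$ to $6$, and weight $8$ to $10$ to $12$.

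It remains to pass from $2$ to $8$. The principal $\mathfrak{sl}_2$ is a maximal subalgebra of $\mathfrak{so}_9$ \cite{Dy}, so it is the full stabilizer of $V(4)\subset S$. The summand $V(6)$ of $\mathfrak{so}_9$ therefore induces a nonzero map $V(6)\otimes V(4)\to V(10)$. This map is the Cartan projection, so the highest vector $a\in\lev^e$ of $V(6)$ satisfies $av_4\neq0$. By ($*$), applying $a$ to the vector of weight $2$ gives a vector with a nonzero term $av_4\otimes u_{-2}$.
\end{proof}

\begin{proposition}
If $\cg=\C$ and $T$ acts non-trivially on $X$, then $P=Q$.
\end{proposition}

\begin{proof}
The group $\Gamma$ commutes with a non-trivial torus of $\SL_2$, so it is cyclic. Take $x,y,z$ as in \S\ref{ss:kleinian}, with $T$-weights $w,-w,0$ and $w>0$. The weight spaces of $T\times\C^*$ in $Q$ are spanned by single monomials in $u,v$. Hence each weight vector of $\g^e$ restricts to a multiple of a monomial, and $P$ is spanned by monomials. As $T$ acts non-trivially, $\cg$ restricts to $\C z$, so $z\in P$. By symmetry it suffices to show that $x\in P$.

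Suppose that $x\notin P$. Let $K$ be the set of $k\geq1$ such that $x^k$ is the restriction of a weight vector of $\g^e$. All large powers of $x$ lie in $P$, and a power of $x$ factors in $Q$ only into powers of $x$. Hence $\gcd K=1$. Since $1\notin K$, some element of $K$ is at least $3$. But $kw\le c\le4$ for all $k\in K$. So $w=1$ and $c\geq3$.

Suppose that $c=3$. Then $K=\{2,3\}$. The space $\g_3$ is the natural module for the factor $A_1$ of $\lev$, so $\deg x^3=3$. Then $x^2$ has degree $2$ and $T$-weight $2$. This is impossible, because $R_2=\cg$ has weight $0$.

Suppose that $c=4$. Both pairs with $\0'=D_5{+}A_2$ have type $C_2$, so $\deg x=4$. The space $\g^e_1(2)$ restricts into $P\cap\C x=0$. By Lemma~\ref{lem:cyclic} and \eqref{eq:linear}, every element of $P$ of weight $1$ is therefore decomposable.

Let $p=xz^j$ be the monomial of weight $1$ in $P$ with $j$ minimal. Write $p=p_1p_2$ with non-constant monomials $p_1,p_2\in P$. By minimality, neither factor has weight $0$. Their weights are integers with sum $1$, so they have opposite signs. The exponent vectors of $p_1$ and $p_2$ are thus linearly independent, and $\{p_1,p_2\}$ is a nonzero multiple of $p/z$. This contradicts the minimality of $j$.
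\end{proof}

\subsection{Type $G_2$}
\begin{proposition}
The three slices of type $G_2$ in Table~\ref{tab:twelve} are normal.
\end{proposition}

\begin{proof}
The subspace $P_4\subset Q_4$ is stable under $\SG_3$. If it is nonzero, then $P_4=Q_4$ and so $P=Q$. Assume that $P_4=0$. The bracket on $P$ is nonzero, so $P$ needs at least two Poisson generators. For $\0'=E_8(b_6)$, this contradicts Lemma~\ref{lem:gen} and \eqref{eq:dG}.

For $\0'=E_8(a_6)$, the same two facts show that $P$ is Poisson generated by $P_8$, and that $\dim P_8\ge2$. Choose eigenvectors $\xi,\eta\in Q_4$ of a $3$-cycle, scaled so that $\Phi=\xi^3+\eta^3$. As an $\SG_3$-module, $Q_8$ is the sum of the simple modules $\C\xi\eta$ and $\langle\xi^2,\eta^2\rangle$. Hence $\xi^2,\eta^2\in P$. By \eqref{eq:D4}, the derivation $\{\xi,\cdot\}$ acts by
\[
\eta^2\longmapsto2\eta\zeta\longmapsto2\xi^3+5\eta^3\longmapsto15\eta^2\zeta .
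\]
Applying $\{\xi^2,\cdot\}$ three times to $\eta^2$ therefore gives the nonzero element $120\,\xi^3\eta^2\zeta$ of $P_{26}$.

Iterated brackets of elements of $P_8$ have degrees $8,14,20,26,\dots$, and $26$ is not a sum of two or more of these numbers. So this element is indecomposable. But the largest $h$-weight on $\g$ is $18$ for $E_8(a_6)$, as the weighted Dynkin diagram shows. This contradicts Lemma~\ref{lem:gen}(1).
\end{proof}

\subsection{Type $3C_5$}
\begin{proposition}
The components of the slice of $(E_7(a_1),E_8(b_5))$ are normal.
\end{proposition}

\begin{proof}
The generators $x,y,z$ of $Q$ have degrees $4,8,10$. Thus
\[
Q_4=\C x,\qquad Q_6=0,\qquad Q_8=\langle x^2,y\rangle,\qquad Q_{12}=\langle x^3,xy\rangle .
\]
By \eqref{eq:dG}, $P$ is Poisson generated by $P_4$, $P_8$ and one element $b$ of degree $12$. It suffices to show that $x,y\in P$.

Suppose that $x\notin P$. Then $P$ has no decomposable element of degree $14$, so $P_{14}=0$ by \eqref{eq:gaps}. Since $\{x^2,y\}\ne0$, it follows that $\dim P_8\le1$. Hence $P$ is Poisson generated by $b$ and one element $a$ of degree $8$, and $\{a,b\}\neq0$. Put $\partial=\{a,\cdot\}$. The iterated brackets of degree at most $30$ are spanned by
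\[
a,\quad b,\quad \partial b,\quad \partial^2b,\quad \{b,\partial b\},\quad \partial^3b,
\qquad\text{of degrees } 8,\,12,\,18,\,24,\,28,\,30 .
\]
By \eqref{eq:gaps}, $\partial^3b$ is decomposable, so $\partial^3b=2\lambda\,b\,\partial b$ for some $\lambda\in\C$. The rational function $(\partial^2b-\lambda b^2)/a^3$ is then killed by $\partial$ and by the Euler vector field. These two fields are generically independent on $X$, so the function is constant. Thus $\partial^2b\in\C[a,b]$.

By \eqref{eq:gaps}, the algebra $P$ is generated in degrees at most $24$. It is therefore generated by $a$, $b$ and $\partial b$. So $X$ is a surface in $\C^3$ with at most an isolated singularity, and is normal. This contradicts $x\notin P$.

Now suppose that $y\notin P$. Then $P_8=\C x^2$, so $P$ is Poisson generated by $x$ and $xy$. It follows that $P_{10}=0$. As $P_6=0$ too, the element $\{x,xy\}=xz$ of $P_{14}$ is indecomposable. This contradicts \eqref{eq:gaps}.
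\end{proof}

This completes the proof of Theorem~\ref{thm:normal}.

\section{Gluing of the components}

We now prove Theorem~\ref{thm:glue}. By Theorem~\ref{thm:normal}, the ring $M$ maps onto the normal ring $Q=\C[X_i]$ of each component. Let $I_i\subset\C[X_i]$ be the set of functions whose extension by zero lies in $M$. By surjectivity $I_i$ is a Poisson ideal, and it is stable under the stabilizer of $X_i$.

\subsection{Type $3C_2$}
Here $\cg=\tg$ is a two-dimensional toral algebra, on which $A(e)=\SG_3$ acts by the reflection representation. Each $X_i$ has type $A_3$, with coordinates $x_i,y_i,z_i$ of degrees $4,4,2$. The stabilizer of $X_i$ negates $z_i$, so $W_2=[2,1]\oplus[1^3]$. The restriction $\tg\to W_2$ is nonzero, hence injective. So $M_2=[2,1]$, and the kernels $\tg_i$ of the three maps $\tg\to\C z_i$ are distinct lines.

Every $\tg$-weight of $\C[X_i]$ vanishes on $\tg_i$, and $x_i,y_i$ have nonzero weights. A weight vector of $M$ that restricts to $x_1$ or to $y_1$ therefore vanishes on $X_2$ and $X_3$. Also $\tg_2\tg_3=\C z_1^2$ in $W$. Hence $I_1\supset(x_1,y_1,z_1^2)$, and similarly for $I_2$ and $I_3$. So $W/M=W_2/M_2=[1^3]$.

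\subsection{Types $3C_3$ and $3C_5$}
Use the notation of \S\ref{ss:Z3}. The components have type $D_{n+1}$ with $r=2n-2$. The element $g$ permutes them cyclically, so restriction to $X_1$ embeds each eigenspace $M^0,M^+,M^-$ of $g$ in $Q=\C[X_1]$. Let $\tau$ be the transposition stabilizing $X_1$. It fixes $e_2$, exchanges $\g^+$ with $\g^-$, and acts on $Q$ by the outer involution.

Let $s^+=1\otimes u_2$, and let $w^+$ be the highest vector of weight $r-2$ in $V(r)\otimes V(2)\subset\g^+$. Put $s^-=\tau s^+$ and $w^-=\tau w^+$. By ($*$), the bracket $[s^+,w^+]$ has a nonzero term $(1\times v_r)\otimes(u_2\wedge u_{-2})$, and $[e_2,w^+]$ spans the line $\g^e(r)\cap\g^+$. Hence
\[
[e_2,s^+]=0,\qquad [s^-,w^-]=\epsilon\,[e_2,w^+]\quad\text{with }\epsilon\neq0 .
\]
The ring $Q$ has no nonzero decomposable element in degree $6$ or $r+2$. So these relations also hold for Poisson brackets on $X_1$. By degree and $\tau$-equivariance, the restrictions to $X_1$ have the form
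\[
e_2=\alpha x,\qquad s^\pm=\beta x\pm\beta'y,\qquad w^\pm=\delta x^{r/4}\pm\gamma y,
\]
where $\beta'=0$ if $n=5$. The relations become
\begin{equation}\label{eq:constants}
\alpha\beta'=0,\qquad \beta'\delta-\beta\gamma=\epsilon\alpha\gamma .
\end{equation}

\begin{lemma}
We have $\beta'=0$ and $\alpha\beta\gamma\neq0$.
\end{lemma}

\begin{proof}
Recall that $e$ restricts to zero and that $R\to Q$ is onto. If $n=5$, then $\g^e(2)=\langle e,e_2,s^\pm\rangle$ and $\g^e(6)=\langle w^\pm\rangle$. Surjectivity gives $(\alpha,\beta)\ne(0,0)$ and $\gamma\ne0$, and \eqref{eq:constants} gives the result.

Let $n=3$, so that $\g^e(2)=\langle e,e_2,s^\pm,w^\pm\rangle$. If $\alpha\ne0$, then $\beta'=0$. Surjectivity then gives $\gamma\ne0$, and $\beta=-\epsilon\alpha\ne0$.

It remains to exclude $\alpha=0$. In that case $M_4^0=0$, and \eqref{eq:constants} shows that $s^+$ and $w^+$ have linearly dependent restrictions. So $M_4^+=\C\xi$ and $M_4^-=\C\eta$, where $\xi,\eta$ is a basis of $Q_4$. By \eqref{eq:dG} these two elements Poisson generate $M$. In particular $M_6$ is spanned by $\zeta=\{\xi,\eta\}\in M^0$.

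By ($*$), $\g^e(8)\cap\g^\pm=[e_2,\g^e(6)\cap\g^\pm]$. Since $e_2$ vanishes in $M$, the spaces $M_{10}^\pm$ consist of decomposable elements. In particular $M_{10}^-=\C\eta\zeta$. This space contains
\[
\{\xi,\{\xi,\zeta\}\}=\tfrac12\,\zeta\,\partial_\eta^2\Phi ,
\]
so $\Phi$ has no term in $\xi\eta^2$. By symmetry it has no term in $\xi^2\eta$. If $\omega$ is the eigenvalue of $g$ on $M^+$, then $\xi\mapsto\omega\xi$, $\eta\mapsto\omega^{-1}\eta$ therefore defines a Poisson automorphism of $Q$. The restriction map $M\to Q$ intertwines $g$ with this automorphism, since it does so on Poisson generators. Its kernel is thus $g$-stable. This means that $gX_1=X_1$, a contradiction.
\end{proof}

By the lemma, $x$ lies in each of $M^0$, $M^+$ and $M^-$. Hence $x\in I_1$. The Poisson ideal generated by $x$ contains $z=\{x,y\}$ and $\{y,z\}=\frac12(nx^{n-1}-y^2)$, so $I_1\supset(x,z,y^2)$. It follows that $W/M$ is a quotient of the span $[2,1]\oplus[1^3]$ of the three conjugates of $y$.

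Since $\gamma\ne0$, we have $y\in M^\pm$. On the other hand $M^0_r=\C x^{r/4}$, by the description of $\g^e(2)$ and $\g^e(6)$ above. So $W/M$ is $[1^3]$, in degree $r=2n-2$.

\subsection{The orbits $F_4(a_3)$ and $E_8(a_7)$}
For these orbits $C(\sg)=\SG_N$, with $N=4$ and $N=5$ respectively. By \cite{So}, the centralizer of a transposition $(ij)$ is $\kg_{ij}\oplus\sg_{ij}$, where $\sg_{ij}\simeq\mathfrak{sl}_2$ and $\kg_{ij}$ has type $C_3$, resp.\ $E_7$. Let $t_{ij}$ and $h_{ij}$ be the components of $e$ and $h$ in $\sg_{ij}$. They are nonzero because $e$ is distinguished, and $(ij)=\exp(\pi\sqrt{-1}\,\ad h_{ij})$. The group $\SG_N$ permutes the $t_{ij}=t_{ji}$ according to their indices.

\begin{proposition}\label{prop:braid}
The $t_{ij}$ form a basis of $\g^e(2)$. For distinct indices $i,j,k,l$, they satisfy
\begin{equation}\label{eq:braid}
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0 .
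\end{equation}
\end{proposition}

\begin{proof}
An element of $\g^e$ fixed by $(ij)$ lies in $\kg_{ij}\oplus\C t_{ij}$, so it commutes with $t_{ij}$. This gives \eqref{eq:braid}. By \eqref{eq:dG}, $\dim\g^e(2)=\binom N2$. As $[t_{ij},f]=h_{ij}$, it suffices to show that the $h_{ij}$ are linearly independent.

Choose a maximal compact subgroup of $G$ whose Lie algebra $\mathfrak u$ contains a compact form of $\sg$ through $\sqrt{-1}\,h$, and which contains $\SG_N$. Conjugation with respect to $\mathfrak u$ preserves $\kg_{ij}$ and $\sg_{ij}$, so all $h_{ij}$ lie in $\sqrt{-1}\,\mathfrak u$. Scale $\kappa$ so that it is positive definite on this space and $\kappa(h_{ij},h_{ij})=2$.

The transposition $(34)$ commutes with $(12)$ and centralizes $\sg$, so it centralizes $\sg_{12}$. Thus $\sg_{12}\subset\kg_{34}\oplus\sg_{34}$. Suppose that the projection of $\sg_{12}$ to $\sg_{34}$ is nonzero. It is then an isomorphism, and the image of $h_{12}$ has squared length $2$. By positivity $h_{12}\in\sg_{34}$. This forces $\sg_{12}=\sg_{34}$ and $(12)=(34)$, which is absurd. So $h_{12}$ and $h_{34}$ commute and are orthogonal.

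Put $\theta=\kappa(h_{12},h_{13})\in\mathbb R$. The permutation module on pairs is $[N]\oplus[N{-}1,1]\oplus[N{-}2,2]$. The Gram matrix of the $h_{ij}$ acts on the first two summands by $2+2(N-2)\theta$ and $2+(N-4)\theta$. The first number is positive, since $\kappa(h_{ij},h)=2$ shows that $\sum h_{ij}\ne0$. The second is then positive too, because $0\le N-4\le2(N-2)$. Finally, if the third summand mapped to zero, we would have $h_{12}+h_{34}=h_{13}+h_{24}$. Exponentiating would give $(12)(34)=(13)(24)$, which is false.
\end{proof}

As $R_6=\g^e(4)$, the relations \eqref{eq:braid} also hold for the Poisson bracket. By \eqref{eq:dG}, the $t_{ij}$ Poisson generate $M$.

In the three remaining cases, the stabilizer of a component maps onto $\SG_3$ and has index $4$, $10$ or $5$ in $\SG_N$. It is therefore $\SG_U\times\SG_{U^c}$ for a subset $U\subset\{1,\dots,N\}$. We have $|U|=3$ for $4G_2$ and $10G_2$, and $|U|=4$ for $5G_2$. Denote the component by $X_U$. The factor $\SG_{U^c}$ is central in the stabilizer, so it acts trivially on $X_U$.

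For $\{i,j\}\subset U$, let $p_{ij}=p_{ij}^U$ span the line in $\C[X_U]_4$ fixed by $(ij)$. We scale these vectors so that $\SG_N$ permutes them. For distinct $i,j,k\in U$, we have $p_{ij}+p_{ik}+p_{jk}=0$, and any two of these three form a basis.

\begin{lemma}\label{lem:restrict}
After a common rescaling of the $p^U_{ij}$, the function $t_{ij}$ restricts on $X_U$ to $p_{ij}$ if $\{i,j\}\subset U$, and to zero otherwise.
\end{lemma}

\begin{proof}
The function $t_{ij}$ is invariant under the centralizer of $(ij)$. So it restricts to $\lambda p_{ij}$ when $\{i,j\}\subset U$, with $\lambda$ independent of the choices. It restricts to zero when $U\setminus\{i,j\}$ has three elements, since their symmetric group has no invariants in $\C[X_U]_4$. The remaining case is $U=\{i,k,l\}$ with $j\notin U$. There $t_{ij}$ restricts to $\nu p_{kl}$, for a constant $\nu$. We must show that $\nu=0$; then $\lambda\neq0$, since $M_4\neq0$.

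If $N=5$, restrict the relation $\{t_{12},t_{34}\}=0$ to $X_{135}$. This gives $\nu^2\{p_{35},p_{15}\}=0$, so $\nu=0$.

If $N=4$, restrict $\{t_{12},t_{13}+t_{23}\}=0$ to $X_{134}$. This gives
\[
0=\{\nu p_{34},\,\lambda p_{13}+\nu p_{14}\}=\nu(\lambda-\nu)\{p_{34},p_{13}\}.
\]
If $\nu=\lambda$, then $t_{ij}=t_{kl}$ in $M$ for all complementary pairs. The normal Klein four-group then fixes the Poisson generators of $M$, although it permutes the components transitively. Hence $\nu=0$.
\end{proof}

\subsection{Types $4G_2$ and $10G_2$}
By Lemma~\ref{lem:restrict}, the functions $\{t_{12},t_{13}\}$ and $t_{12}t_{13}$ vanish on every component except $X_{123}$. On $X_{123}$ the first spans $Q_6$, and the $\SG_3$-conjugates of the second span $Q_8$. Hence $M_d=W_d$ for all $d\ge6$.

A combination $\sum c_{ij}t_{ij}$ vanishes in $M$ exactly when the $c_{ij}$ are constant on each triple, that is, when they are all equal. So $M_4=[N{-}1,1]\oplus[N{-}2,2]$. By Pieri's rule,
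\[
W_4=\begin{cases}[3,1]\oplus[2,2]\oplus[2,1^2]&\text{if }N=4,\\
[4,1]\oplus[3,2]\oplus[3,1^2]\oplus[2^2,1]&\text{if }N=5.\end{cases}
\]
This gives the entries of Table~\ref{tab:glue}.

\subsection{Type $5G_2$}
The function $t_{12}t_{34}$ vanishes on every component except $X_{1234}$. There it equals $p_{12}^2$, whose conjugates span $Q_8$. Hence $M_d=W_d$ for all $d\ge8$.

By induction from $\SG_4$, we have $W_4=[3,2]\oplus[2^2,1]$ and $W_6=[2,1^3]\oplus[1^5]$. The space $M_4$ is a nonzero quotient of the permutation module on pairs, so $M_4=[3,2]$. The space $M_6=\{M_4,M_4\}$ is a nonzero quotient of $\Lambda^2[3,2]$. This exterior square does not contain $[1^5]$, because $[3,2]\otimes[1^5]\not\simeq[3,2]$. So $M_6=[2,1^3]$. This completes the proof of Theorem~\ref{thm:glue}.

\begin{remark}
The relations \eqref{eq:braid} are Kohno's infinitesimal pure braid relations \cite{Ko}. Subsets of size three and four also index the components of the resonance variety of the pure braid group \cite{CS}. For $N=5$, these fifteen subsets correspond to the components of $10G_2$ and $5G_2$.
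\end{remark}

\subsection{Proof of Corollary~\ref{cor:main}}
The surface $m$ does not occur for minimal special degenerations, and the components of dimension at least four are described in \cite[\S1.3]{JLS} and are normal. So (1) and (3) follow from Theorem~\ref{thm:normal}.

For (2), a slice with two components is their wedge, because the components meet transversally; see \cite{KP82}, \cite[Theorem 1.2]{FJLS17} and \cite[\S4.4]{JLS}. By the graphs in \cite{JLS}, a slice with more components either appears in Table~\ref{tab:glue} or has type $3A_1$. The latter occurs for $\0'=D_4(a_1)$ in $E_7$ and for $\0'=D_4(a_1){+}A_1$ in $E_8$. In both cases $\cg=\mathfrak{sl}_2^{\oplus3}$, and $A(e)$ permutes the factors transitively. Each restriction $\cg\to\C[X_i]_2\simeq\mathfrak{sl}_2$ is the projection to a factor, and by transitivity these factors are distinct. Thus $M_2=W_2$, and $W_2$ generates $W$. \qed

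\begin{thebibliography}{FJLS23}

\bibitem[Car93]{Ca} R.~W. Carter, \emph{Finite groups of Lie type}, Wiley, Chichester, 1993.

\bibitem[CS99]{CS} D.~C. Cohen and A.~I. Suciu, Characteristic varieties of arrangements, \emph{Math. Proc. Cambridge Philos. Soc.} 127 (1999), 33--53.

\bibitem[dG13]{dG} W.~A. de Graaf, Computations with nilpotent orbits in SLA, arXiv:1301.1149.

\bibitem[Dyn52]{Dy} E.~B. Dynkin, Maximal subgroups of the classical groups, \emph{Trudy Moskov. Mat. Obshch.} 1 (1952), 39--166.

\bibitem[FJLS17]{FJLS17} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, Generic singularities of nilpotent orbit closures, \emph{Adv. Math.} 305 (2017), 1--77.

\bibitem[FJLS23]{FJLS23} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, Local geometry of special pieces of nilpotent orbits, arXiv:2308.07398.

\bibitem[GG02]{GG} W.~L. Gan and V.~Ginzburg, Quantization of Slodowy slices, \emph{Int. Math. Res. Not.} 2002, no.~5, 243--255.

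\bibitem[JLS23]{JLS} D.~Juteau, P.~Levy and E.~Sommers, Minimal special degenerations and duality, arXiv:2310.00521.

\bibitem[Koh85]{Ko} T.~Kohno, S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures, \emph{Invent. Math.} 82 (1985), 57--75.

\bibitem[KP81]{KP81} H.~Kraft and C.~Procesi, Minimal singularities in $\mathrm{GL}_n$, \emph{Invent. Math.} 62 (1981), 503--515.

\bibitem[KP82]{KP82} H.~Kraft and C.~Procesi, On the geometry of conjugacy classes in classical groups, \emph{Comment. Math. Helv.} 57 (1982), 539--602.

\bibitem[Pre02]{Pr} A.~Premet, Special transverse slices and their enveloping algebras, \emph{Adv. Math.} 170 (2002), 1--55.

\bibitem[PT14]{PT} A.~Premet and L.~Topley, Derived subalgebras of centralisers and finite $W$-algebras, \emph{Compos. Math.} 150 (2014), 1485--1548.

\bibitem[Som98]{So} E.~Sommers, A generalization of the Bala--Carter theorem for nilpotent orbits, \emph{Int. Math. Res. Not.} 1998, no.~11, 539--562.

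\end{thebibliography}

\end{document}
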